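\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}_2\C}
\newcommand{\PSL}{\mathrm{PSL}_2\C}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Xtil}{\widetilde{X}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\interior}{int}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem*{intromain}{Theorem~\ref{thm:main}}
\newtheorem*{introcurves}{Theorem~\ref{thm:curves}}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{The genus of libroid knots via primitive parabolics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

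\begin{abstract}
We give a short proof of the theorem of Agol and Dunfield that the hyperbolic torsion polynomial of a libroid hyperbolic knot of genus $g$ has degree $4g-2$. Their argument uses Fenley's theorem on quasi-Fuchsian Seifert surfaces to rule out accidental parabolics. We show instead, by a covering space argument, that accidental parabolics do no harm: no essential simple closed curve on an incompressible Seifert surface has trace $+2$.
\end{abstract}

\maketitle

\section{Introduction}

The genus $g(K)$ of a knot $K\subset S^3$ is bounded below in terms of the degree of any of its twisted Alexander polynomials \cite{FK06}. A hyperbolic knot has a preferred such polynomial, the \emph{hyperbolic torsion polynomial} $\cT_K\in\C[t^{\pm1}]$, which comes from a lift $\alpha$ of the holonomy representation to $\SL$. Dunfield, Friedl and Jackson computed it for all hyperbolic knots with at most 15 crossings, and proposed

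\begin{conjecture}[\cite{DFJ}]\label{conj}
Every hyperbolic knot $K\subset S^3$ satisfies $\deg\cT_K=4g(K)-2$.
\end{conjecture}

\noindent
Families of 2-bridge knots were treated by Morifuji and Tran \cite{Mor,MT}. Agol and Dunfield then settled the case of \emph{libroid} knots, whose exteriors can be cut into books of $I$-bundles along disjoint minimal genus Seifert surfaces (see Section~\ref{sec:books}). Fibered knots, 2-bridge knots and infinitely many knots with trivial Alexander polynomial are libroid. The purpose of this note is to give a simpler proof of their result:

\begin{intromain}[\cite{AD}]
If $K\subset S^3$ is a libroid hyperbolic knot, then $\deg\cT_K=4g(K)-2$.
\end{intromain}

\subsection{Accidental parabolics}

The homological part of the theorem is a Mayer--Vietoris computation, which works provided that no gluing annulus of the books has a core of trace $2$. The difficulty lies in checking this proviso. After setting fibered knots aside, Agol and Dunfield invoke Fenley's theorem \cite{Fen} that a minimal genus Seifert surface of a nonfibered hyperbolic knot is quasi-Fuchsian. It follows that the surface has no accidental parabolics, that is, no parabolic curves other than those homotopic into its boundary.

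The absence of accidental parabolics is a delicate property, which fails for incompressible Seifert surfaces in general \cite{OT,Tsu}. It is also more than is needed. Since the longitude $\lambda$ has trace $-2$, the only curves to worry about are those homotopic \emph{in the knot exterior} to an even power of $\lambda$. These are excluded by lifting to the cover $T^2\times\R$ associated to the cusp, and using that an essential simple closed curve on a torus is primitive. This gives

\begin{introcurves}
If $\gamma$ is an essential simple closed curve on an incompressible Seifert surface for a hyperbolic knot, then $\tr\alpha(\gamma)\neq2$.
\end{introcurves}

\noindent
Thus Fenley's theorem is neither quoted nor reproved here, and fibered knots need no separate treatment. From hyperbolic geometry we use only the standard description of the cusp.

\subsection{Relation to earlier work}

The new step is the covering space argument for Theorem~\ref{thm:curves}. The remaining ideas are known, and we include their proofs. Calegari \cite{Cal} proves that $\lambda$ has trace $-2$ and credits the observation to Thurston; our frame bundle computation is a version of those in \cite[\S2]{Cal} and \cite[\S3]{MP}. The homological argument, including the way it uses tautness, is that of \cite[\S4]{AD}, except that working with relative homology lets us skip their preliminary rebuilding of the pages. The final passage to the infinite cyclic cover is the easy direction of a criterion of Friedl and Kim \cite{FK13}, as presented in \cite[\S3]{AD}.

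\subsection{Outline of contents}

Section~\ref{sec:background} fixes definitions. Theorem~\ref{thm:curves} is proved in Section~\ref{sec:curves}, and the homology of a book of $I$-bundles is computed in Section~\ref{sec:products}. Section~\ref{sec:libroid} puts the two together.

\section{Background}\label{sec:background}

\subsection{Hyperbolic knots}

Let $X$ be the exterior of a hyperbolic knot $K$, with meridian $\mu$ and longitude $\lambda$. Write $\interior X=\Gamma\backslash\HH^3$, and let $\alpha\colon\pi_1X\to\SL$ be a lift of the holonomy isomorphism $\pi_1X\to\Gamma\subset\PSL$. In suitable upper half-space coordinates, the cusp group $\Lambda=\langle\mu,\lambda\rangle$ is a lattice of horizontal translations, with $\lambda$ acting by $z\mapsto z+1$. A nontrivial element of $\pi_1X$ of trace $2$ is parabolic, and hence conjugate into $\Lambda$. \emph{Incompressible} will mean $\pi_1$-injective; minimal genus Seifert surfaces are incompressible by the loop theorem.

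\subsection{Sutured manifolds and libroid knots}\label{sec:books}

A \emph{sutured manifold} is a compact oriented 3-manifold $M$ whose boundary is divided into disjoint surfaces $R_+$ and $R_-$ and some annuli, the \emph{sutures}, each joining $R_+$ to $R_-$. We coorient $R_+$ outward and $R_-$ inward. For a surface $S$, let $\chi_-(S)$ be the sum of $-\chi$ over the components other than spheres and discs. Then $M$ is \emph{taut} if it is irreducible and each of $R_\pm$ is incompressible and minimizes $\chi_-$ in its homology class relative to the sutures.

A \emph{page} is an $I$-bundle $P$ over a compact connected surface with nonempty boundary, orientable or not. Its boundary consists of the $\partial I$-bundle $\partial_hP$ and a union $\partial_vP$ of \emph{vertical annuli}. A sutured manifold is a \emph{book of $I$-bundles} if it is made from pages by attaching solid tori, the \emph{bindings}, along some of the vertical annuli, in such a way that the remaining vertical annuli are the sutures. The annuli used for attaching are the \emph{gluing annuli}. They are disjoint, each binding has at least one, and none is null-homotopic in its binding.

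Disjoint minimal genus Seifert surfaces $\Sigma_1,\dots,\Sigma_n$, indexed cyclically, cut $X$ into connected taut sutured manifolds $M_1,\dots,M_n$, which we call \emph{blocks}. The block $M_i$ has $R_-=\Sigma_i$, $R_+=\Sigma_{i+1}$, and a single suture, lying in $\partial X$. The knot is \emph{libroid} if the $\Sigma_i$ can be chosen so that every block is a book of $I$-bundles.

\subsection{Notes on conventions}\label{sec:conventions}

The proof in \cite{AD} makes two tacit normalizations. We adopt both, and check here that neither loses any generality.

First, the definition just given is the one in the introduction of \cite{AD}. In \cite[\S6]{AD}, the complement of one minimal genus Seifert surface $S$ is decomposed along a taut surface homologous to a multiple of $S$, with boundary in the suture. As for any decomposing surface, its boundary curves are oriented like the suture. A closed component would be null-homologous, and so by tautness an incompressible torus missing $S$, which is impossible. Each component is therefore nonseparating in $X$, so it represents a primitive class and is a Seifert surface. Tautness makes its genus minimal.

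Second, \emph{we may assume that no gluing annulus is null-homotopic in $X$}. Describe a block $M$ using as few gluing annuli as possible, and call a connected subset \emph{trivial} if its loops are all null-homotopic in $X$. Suppose some gluing annulus is trivial. As $\pi_1X$ is torsion-free, any binding with a trivial gluing annulus is trivial. Since $M$ is connected and the page containing the suture is nontrivial, some trivial gluing annulus $A$ must lie on a nontrivial page $P$. The circles of $\partial A$ bound discs in $R_+\cup R_-$. Neither disc contains a component of $\partial_hP$, because those are nontrivial. So the discs are disjoint and lie on the side of $A$ away from $P$, and with $A$ they bound a ball in $M$. Adding this ball to $P$ as $D^2\times I$ eliminates $A$, a contradiction.

\subsection{Twisted homology and torsion}

Unless other coefficients are shown, homology is taken in the local system with fiber $\C^2$ given by $\alpha$, pulled back to subspaces and covers. Let $\Xtil$ be the infinite cyclic cover of $X$. Its twisted cellular chain complex is a finite free complex over $\C[t^{\pm1}]$, and up to a unit $\cT_K$ is defined as the torsion of this complex over $\C(t)$ \cite[\S2]{DFJ}. The degree of a Laurent polynomial is its highest exponent minus its lowest.

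If the homology modules $H_i$ of such a complex are torsion modules, its torsion is, up to a unit, the alternating product $\prod_i(\ord H_i)^{(-1)^{i+1}}$ of their orders \cite[Theorem~4.7]{Tur}. As $\deg\ord H_i=\dim_\C H_i$, whenever $H_*(\Xtil)$ is finite-dimensional we have
\begin{equation}\label{eq:degree}
\deg\cT_K=-\sum_i(-1)^i\dim_\C H_i(\Xtil).
\end{equation}

\section{Curves on Seifert surfaces}\label{sec:curves}

In this section we prove:

\begin{theorem}\label{thm:curves}
If $\gamma$ is an essential simple closed curve on an incompressible Seifert surface for a hyperbolic knot, then $\tr\alpha(\gamma)\neq2$.
\end{theorem}

\noindent
The following observation takes the place of Fenley's theorem.

\begin{lemma}\label{lem:annulus}
Let $A$ be an open annulus, smoothly embedded in $T^2\times\R$ as a closed subset. If the core of $A$ is nontrivial in $\pi_1(T^2\times\R)=\Z^2$, then it is primitive.
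\end{lemma}

\begin{proof}
The square of the $\R$-coordinate is a proper function $h$ on $A$. Fix a core $c$ and a regular value $r>\max h|_c$. The compact 1-manifold $h^{-1}(r)$ separates $c$ from the ends of $A$, so one of its circles is homotopic to $c$. This circle is an essential simple closed curve on one of the tori $T^2\times\{\pm\sqrt r\}$, and so is primitive.
\end{proof}

\noindent
We also need the sign of the longitude.

\begin{lemma}[\cite{Cal}]\label{lem:longitude}
We have $\tr\alpha(\lambda)=-2$.
\end{lemma}

\begin{proof}
Put $u_s=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$, so that $\alpha(\lambda)=\pm u_1$. Position a Seifert surface $S$ in $\Gamma\backslash\HH^3$ so that a collar of $\partial S$ is the image of a horizontal strip in the vertical half-plane over the real axis. The bundle of oriented orthonormal frames $F=\Gamma\backslash\PSL$ has the double cover $\alpha(\pi_1X)\backslash\SL$. Let $w\colon H_1(F;\Z)\to\Z/2$ be its monodromy.

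Identify the unit tangent bundle of $S$ with the set of frames whose third vector is the positive normal to $S$. A fiber $f$ is a full rotation about an axis, which lifts to a path in $\SL$ from some $x$ to $-x$. Thus $w(f)=1$. By the Poincar\'e--Hopf theorem, the loop $\ell$ of unit tangents to $\partial S$ is homologous to $\chi(S)f$. Since $\chi(S)$ is odd, $w(\ell)=1$. But $\ell$ is the image of a path $s\mapsto u_sy$ in $\SL$, where $0\le s\le1$, and this would close up in the double cover if $\alpha(\lambda)$ were $u_1$. Hence $\alpha(\lambda)=-u_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
Call the surface $S$, and suppose $\tr\alpha(\gamma)=2$. Then $\gamma$ is conjugate to a nontrivial element $\mu^a\lambda^b$ of $\Lambda$. Here $a$ is the linking number of $\gamma$ with $K$, which is $0$ because $\gamma$ can be pushed off $S$. So $\gamma$ lifts to a simple closed curve $\hat\gamma$ representing $\lambda^b$ in the cover $\Lambda\backslash\HH^3\cong T^2\times\R$.

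Let $A$ be the component of the preimage of $\interior S$ that contains $\hat\gamma$. It is an orientable surface without boundary and a closed subset of the cover. The nontrivial group $\pi_1A$ embeds in the free group $\pi_1S$ and, by incompressibility, in the abelian group $\Lambda$. It is therefore $\Z$, and $A$ is an open annulus with core $\hat\gamma$. Now Lemma~\ref{lem:annulus} gives $b=\pm1$, and Lemma~\ref{lem:longitude} gives $\tr\alpha(\gamma)=-2$, a contradiction.
\end{proof}

\section{Homology of books of $I$-bundles}\label{sec:products}

We turn to the homological half of the proof, in which $\alpha$ can be any representation to $\SL$.

\begin{theorem}[{\cite[\S4]{AD}}]\label{thm:books}
Suppose the book of $I$-bundles $M$ is taut, and that no gluing annulus has a core of trace $2$ under $\alpha\colon\pi_1M\to\SL$. Then $H_*(M,R_+)=H_*(M,R_-)=0$.
\end{theorem}

\begin{proof}
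Let $R$ be either of $R_\pm$, and call the boundary circles of the gluing annuli \emph{seams}. No seam has trace $2$; in particular, none is null-homotopic. Observe that
\begin{equation}\label{eq:circle}
H_*(Y)=0\quad\text{if $Y\subset M$ is homotopy equivalent to a circle and contains a seam.}
\end{equation}
Indeed, $H_1(Y)$ and $H_0(Y)$ are the kernel and cokernel of $\alpha(c)-1$ for a generator $c$ of $\pi_1Y$. A nonzero vector fixed by $c$ would also be fixed by the seam, which is a power of $c$, and the seam would then have trace $2$.

If $Y$ is a binding or a gluing annulus, then \eqref{eq:circle} applies to $Y$ and to each component of $Y\cap R$, so $H_*(Y,Y\cap R)=0$. By the relative Mayer--Vietoris sequence, it remains to show that $H_*(P,P\cap R)=0$ for each page $P$. This is clear if $P$ meets both $R_+$ and $R_-$, since then $\partial_hP$ is disconnected and $P$ is a product with $P\cap R$ as one end.

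Otherwise, say $\partial_hP\subset R_+$. Then every vertical annulus of $P$ is a gluing annulus. Push $R_+$ across $P$, trading $\partial_hP$ for $\partial_vP$, to get a homologous surface $R'$ with $\chi(R')=\chi(R_+)-2\chi(P)$. Each component of $R_+$ or $R'$ involved in the trade contains a seam, so is neither a sphere nor a disc. Hence $\chi_-(R')=\chi_-(R_+)+2\chi(P)$, and tautness gives $\chi(P)\geq0$. The base of $P$ is not a disc, as $P$ contains a seam, so it is an annulus or a M\"obius band. Thus \eqref{eq:circle} applies to $P$ and to each component of $P\cap R$, and again $H_*(P,P\cap R)=0$.
\end{proof}

\section{Libroid knots}\label{sec:libroid}

We can now prove the main result.

\begin{theorem}[\cite{AD}]\label{thm:main}
If $K\subset S^3$ is a libroid hyperbolic knot, then $\deg\cT_K=4g(K)-2$.
\end{theorem}

\begin{proof}
Choose minimal genus Seifert surfaces $\Sigma_i$ whose blocks $M_i$ are books of $I$-bundles, with no gluing annulus null-homotopic in $X$ (Section~\ref{sec:conventions}). A boundary circle of a gluing annulus is then an essential simple closed curve on some $\Sigma_i$, so its trace is not $2$ by Theorem~\ref{thm:curves}. By Theorem~\ref{thm:books}, we have $H_*(M_i,R_\pm)=0$ for every $i$.

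The cover $\Xtil$ is built from a lift $S$ of $\Sigma_1$ by attaching copies of the blocks one at a time, along $R_-$ on the positive side of $S$ and along $R_+$ on the negative side. By excision, no attachment changes the homology. Passing to the direct limit gives $H_*(\Xtil)\cong H_*(S)$. As the local system has rank two, \eqref{eq:degree} yields
\[
\deg\cT_K=-2\chi(S)=4g(K)-2.\qedhere
\]
\end{proof}

\begin{remark}
The polynomial $\cT_K$ is defined in \cite{DFJ} for hyperbolic knots in any $\Z/2$-homology sphere. With the definition of libroid in Section~\ref{sec:books}, the proof above applies without change to null-homologous knots in such manifolds.
\end{remark}

\end{document}
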